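\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{conclusion}[lemma]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\No}{\mathrm{No}}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\dE}{\mathrel{\dot E}}
\newcommand{\pt}{\mathbf{t}}

\title{On the number of classes of definable equivalence relations
without the singular cardinal hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
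Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$.
The spectrum of $\kappa$ is the set of numbers of classes of
$\Sigma^1_1$-equivalence relations on ${}^\kappa2$. Shelah and
V\"ais\"anen showed that, under the singular cardinal hypothesis, closure
under unions and products is essentially the only restriction on the
spectrum. We show, from a supercompact cardinal, that this can fail
without the hypothesis, and we identify the missing restriction: the
spectrum is closed under cardinalities of reduced products of length
$<\kappa$. When $\kappa$ is inaccessible or $\aleph_1$, and
$2^\kappa=\kappa^+$, this yields an exact description of the spectra that
can be forced without collapsing cardinals or adding sequences of length
$<\kappa$. For arbitrary $\kappa$, unions and reduced products generate
the spectrum of our model exactly if an inaccessible is collapsed to
$\kappa^+$, and up to limit points of cofinality $>\kappa$ otherwise. The
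upper bounds hold for all equivalence relations in $L(\Pw(\kappa))$. As an
application, the singular cardinal hypothesis is removed from the solution
of the problem of the number of $L_{\infty\kappa}$-equivalent models of
weakly compact cardinality.
\end{abstract}

\section{Introduction}

This paper is about the number of classes of a definable equivalence
relation on ${}^\kappa2$, where $\kappa$ is an uncountable cardinal with
$\kappa^{<\kappa}=\kappa$. Write $\Sp$ for the set of these numbers as the
relation ranges over those $\Sigma^1_1$-definable over $H(\kappa)$ with a
parameter. When $\kappa$ is weakly compact, $\Sp$ is also the set of
possible numbers of non-isomorphic models of size $\kappa$ that are
$L_{\infty\kappa}$-equivalent to a given one \cite{SV3}.

Shelah and V\"ais\"anen \cite{SV1} observed that $\Sp$ contains $2^\kappa$
and all nonzero cardinals $\le\kappa^+$, and is closed under unions of
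$\le\kappa$ and products of $<\kappa$ cardinals. Their main theorem says
that a set $\Omega$ with these properties can be forced to be $\Sp$,
provided that $2^\kappa=\kappa^+$ and that $\chi^\theta\le\chi^+$ for all
$\chi>\kappa^+$ in $\Omega$ and $\theta<\kappa$. The last assumption is a
form of the singular cardinal hypothesis (SCH). A continuation eliminating
it is announced in \cite[Section 5]{SV1}, but we have not found one. The
journal version \cite{SV2} covers all second order definable relations and
assumes GCH. Later work concerns branches of trees rather than quotients.
Po\'or and Shelah \cite{PS} characterized the possible sets of numbers of
branches of $\omega_1$-Kurepa trees, with no use of SCH, and Hayut and
M\"uller \cite{HM} studied trees of weakly compact height.

What happens when SCH fails? The natural guess is that the theorem of
\cite{SV1} stays true as it stands. It does not (Theorem~\ref{thm:counter}).
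The reason is that $\Sp$ is also closed under the operation
\[
 \langle\chi_i:i<\theta\rangle\longmapsto
 \Bigl|\prod_{i<\theta}\chi_i/D\Bigr|
 \qquad(\theta<\kappa,\ D\text{ a filter on }\theta).
\]
This gives nothing new under SCH, or if all uniform ultrafilters below
$\kappa$ are regular, but in general it does. Call a set of cardinals
\emph{closed} if it is closed under this operation and under unions of
$\le\kappa$ members.

Our main result is that these are the right closure properties. Suppose
that $\kappa$ is inaccessible or $\aleph_1$, and that $\Omega$ contains all
nonzero cardinals $\le2^\kappa$. Then $\Omega$ is the spectrum in an
extension with the same cardinals and no new sequences of length $<\kappa$
if and only if $\Omega$ is closed and has a largest element $\lambda$ with
$\lambda^\kappa=\lambda$ (Theorem~\ref{thm:char}). Nothing more is assumed
about cardinal arithmetic. If $2^\kappa=\kappa^+$, then the condition on
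the cardinals $\le 2^\kappa$ is necessary too. In the extension, equivalence
relations in $L(\Pw(\kappa))$ give no further numbers. The same equivalence
holds for every $\kappa$ under the SCH assumption above, so the theorems of
\cite{SV1,SV2} are included.

For the remaining $\kappa$ we prove the following
(Theorem~\ref{thm:main}). If an inaccessible cardinal is collapsed to
$\kappa^+$, then the spectrum of our model is exactly the closure, taken in
the extension, of a prescribed set. If no cardinal is collapsed, then the
spectrum exceeds this closure at most by limit points of cofinality
$>\kappa$. We do not know whether such extra points can occur; see
Question~\ref{q}.

Section~\ref{sec:forcing} describes the forcing, a variant of the product
of Kurepa tree forcings \cite{J} used in \cite{SV1}. The optional collapse
of an inaccessible appears also in \cite{PS}. Section~\ref{sec:basic}
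contains the necessary conditions and some cardinal arithmetic. The main
theorems are stated and proved in Section~\ref{sec:main}. The idea is that,
unless there are $2^\kappa$ classes, each class is determined by fewer than
$\kappa$ generic branches. The subsets of these branches that still
determine the class form a filter, which need not belong to the ground
model. The classes of one isomorphism type are then counted exactly by a
reduced product modulo this filter. From \cite[Section 4]{SV1} we take the
permutations of labels, the counting of isomorphism types of names, the use
of agreement sets, and the tree of labels in Lemma~\ref{lem:short}.
Lemmas~\ref{lem:inv} and \ref{lem:free} adapt arguments that are familiar
for Cohen extensions; see for example \cite{Sh664,TZ}. The filter and the
exact count replace the appeal to SCH. Section~\ref{sec:counter} gives the
counterexample, and Section~\ref{sec:remarks} the application to models.

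\section{Adding trees with labelled branches}\label{sec:forcing}

For the forcing we fix the following data:
\begin{itemize}
\item regular cardinals $\aleph_0<\kappa<\iota$ with
 $|\gamma|^{<\kappa}<\iota$ for all $\gamma<\iota$;
\item a cardinal $\lambda\ge\iota$ with $\lambda^{<\iota}=\lambda$;
\item for each $\xi<\lambda$, a cardinal $\mu_\xi\in[\iota,\lambda]$ and an
 ordinal $c_\xi\in[\kappa,\iota)$, the \emph{colour} of $\xi$, such that
 every ordinal in $[\kappa,\iota)$ is the colour of $\lambda$ many $\xi$.
\end{itemize}
The cardinal $\iota$ will be the $\kappa^+$ of the extension. If
$\kappa^{<\kappa}=\kappa$, we can take $\iota=\kappa^+$. The other case of
interest is that $\iota$ is inaccessible.

The ordinals $\xi<\lambda$ are called \emph{roots}, and the pairs
$(\xi,\delta)$ with $\delta<\mu_\xi$ are the \emph{labels} of $\xi$. Roots
and labels are \emph{coordinates}. A set of coordinates is \emph{rooted} if
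it contains the root of each of its labels. A set is \emph{small} if its
size is $<\iota$. To \emph{pad} a sequence to length $\alpha$ means to
continue it with zeros up to length $\alpha$.

\begin{definition}
A \emph{stem} of height $\alpha<\kappa$ over $c$ is a nonempty set
$t\subseteq{}^{\le\alpha}c$ of size $<\kappa$ which is closed under initial
segments and under padding to length $\alpha$. A condition of $\bP$ is a
function $p$ such that
\begin{itemize}
\item $\dom p$ is a rooted set of size $<\kappa$;
\item for each root $\xi\in\dom p$, $p(\xi)$ is a stem over $c_\xi$, of
 height $\alpha^p_\xi$ say;
\item for each label $a\in\dom p$ of $\xi$, $p(a)$ is a member of $p(\xi)$
 of length $\alpha^p_\xi$.
\end{itemize}
Put $q\le p$ if $\dom p\subseteq\dom q$,
$p(\xi)=q(\xi)\cap{}^{\le\alpha^p_\xi}c_\xi$ for all roots $\xi\in\dom p$,
and $p(a)\subseteq q(a)$ for all labels $a\in\dom p$. For rooted $Y$ let
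$\bP_Y=\{p\in\bP:\dom p\subseteq Y\}$. A \emph{$Y$-name} is a subset of
$\{\check\alpha:\alpha<\kappa\}\times\bP_Y$.
\end{definition}

\begin{fact}\label{fact:amal}
If $Z$ is rooted, $\dom p\cap\dom q\subseteq Z$ and
$q\res Z\le p\res Z$, then $p$ and $q$ are compatible. In particular,
$\bP_Z$ is a complete subforcing of $\bP$.
\end{fact}

\begin{proof}
Extend $q$ to $\dom p\setminus Z$ by copying $p$, except that for a label
$a$ whose root $\xi$ lies in $Z$ we pad $p(a)$ to length $\alpha^q_\xi$.
\end{proof}

For a generic $G\subseteq\bP$ let $T_\xi=\bigcup_{p\in G}p(\xi)$ and
$b_a=\bigcup_{p\in G}p(a)$. By density, a condition $p$ belongs to $G$ if
and only if $p(\xi)=T_\xi\cap{}^{\le\alpha^p_\xi}c_\xi$ and
$p(a)\subseteq b_a$ for all $\xi,a\in\dom p$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $\bP$ is ${<}\kappa$-closed and $\iota$-c.c. If $Y$ is small,
 then so is $\bP_Y$. Every subset of $\kappa$ in $V[G]$ has a $Y$-name for
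 some small rooted $Y$.
\item[(b)] In $V[G]$ we have $\kappa^{<\kappa}=\kappa$, $\kappa^+=\iota$
 and $2^\kappa=\lambda$.
\item[(c)] In $V[G]$, the tree $T_\xi$ has levels of size $<\kappa$ and
 exactly $\mu_\xi$ branches of length $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\langle p_j\rangle$ be a decreasing sequence of limit length
$<\kappa$. We define a lower bound $q$. At a root where the heights are
eventually constant, take the eventual values. At any other root $\xi$, let
$\alpha$ be the supremum of the heights and put $q(a)=\bigcup_jp_j(a)$ for
the labels $a$ of $\xi$ that occur. Let $q(\xi)$ consist of these $q(a)$,
the members of the stems $p_j(\xi)$, and their paddings to length $\alpha$.

The colours in a small set $Y$ are bounded below $\iota$, so
$|\bP_Y|<\iota$. The chain condition now follows from the $\Delta$-system
lemma and Fact~\ref{fact:amal}, and it gives the last statement.

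(b) When a height is raised by one, each $p(a)$ can be continued by any
ordinal below the colour of its root. So by density the $b_a$ are pairwise
distinct, and $b_a$ maps $\kappa$ onto $c_\xi$ if $a$ is a label of $\xi$.
Hence $\kappa^+=\iota$, $\kappa^{<\kappa}=\kappa$ and $2^\kappa\ge\lambda$.
Counting names gives $2^\kappa\le\lambda$.

(c) Each level is contained in a stem. Hence only $\kappa$ branches are
eventually zero, and it suffices to show that every other branch is some
$b_a$. Suppose that $p_0$, with $\xi\in\dom p_0$, forces $\dot b$ to be a
counterexample. Choose $p_{n+1}\le p_n$ and $s_n\in p_{n+1}(\xi)$ so that
$p_{n+1}\Vdash s_n\subseteq\dot b$, the sequence $s_n$ has a nonzero value
at a place $\ge\alpha^{p_n}_\xi$, and $s_n\not\subseteq p_{n+1}(a)$ for all
labels $a\in\dom p_n$ of $\xi$. Let $q$ be the lower bound from (a). Then
$s=\bigcup_ns_n$ has length $\alpha^q_\xi$, and it is neither a padding nor
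one of the $q(a)$. So $q$ forces both $s\notin T_\xi$ and
$s\subseteq\dot b$, a contradiction.
\end{proof}

\begin{definition}
An \emph{embedding} is an injection $\pi$ from a small rooted set $Y$ into
the coordinates which sends each root to a root of the same colour, and
labels of $\xi$ to labels of $\pi(\xi)$. For $p\in\bP_Y$ let
$\pi p=p\circ\pi^{-1}$. For a $Y$-name $\tau$ let
$\pi\tau=\{(\check\alpha,\pi p):(\check\alpha,p)\in\tau\}$.
\end{definition}

We do not require $\mu_{\pi(\xi)}=\mu_\xi$. The inverse of an embedding is
an embedding. There are at least $\iota$ roots of each colour and at least
$\iota$ labels of each root. So an embedding can be extended to any larger
small rooted domain, in such a way that the new values avoid a given small
set.

\begin{lemma}\label{lem:inv}
Let $Y$ be small and rooted, let $\bar\tau$ be a finite tuple of $Y$-names,
and let $\psi(\bar x)$ be a statement
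``$L(\Pw(\kappa))\models\phi(\bar x,\bar\gamma)$'' with ordinal parameters
$\bar\gamma$.
\begin{enumerate}
\item[(a)] If $p\in\bP_Y$ and $\pi$ is an embedding with domain $Y$, then
 $p\Vdash\psi(\bar\tau)$ if and only if $\pi p\Vdash\psi(\pi\bar\tau)$.
\item[(b)] If $p\in\bP$ forces $\psi(\bar\tau)$, then so does $p\res Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry it suffices to prove one direction. Assume
$p\Vdash\psi(\bar\tau)$, and let $G$ be generic with $\pi p\in G$. Force
over $V[G]$ with the embeddings in $V$ that extend $\pi$, ordered by
extension. The union $\Pi$ of the generic filter is a permutation of the
coordinates, and $\Pi\res W$ and $\Pi^{-1}\res W$ belong to $V$ for every
small $W\in V$. So $\Pi$ induces an automorphism of $\bP$. Maximal
antichains in $V$ are small, so their images under $\Pi$ belong to $V$.
Hence $G'=\Pi^{-1}[G]$ is generic over $V$, and it contains $p$.

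If $W$ is small and $\sigma$ is a $W$-name, then
$\sigma^{G'}=(\Pi\sigma)^G$, and both $\Pi\sigma$ and $\Pi^{-1}\sigma$ lie
in $V$. Thus $V[G]$ and $V[G']$ have the same subsets of $\kappa$, and
hence the same $L(\Pw(\kappa))$. Since $\psi(\bar\tau^{G'})$ holds in
$V[G']$, the statement $\psi((\pi\bar\tau)^G)$ holds in $V[G]$.

(b) Given $q\le p\res Y$, take an embedding $\pi$ on $Y\cup\dom p$ which is
the identity on $Y$ and moves the other coordinates off $\dom q$. Then
$\pi p\Vdash\psi(\bar\tau)$ by (a), and $\pi p$ is compatible with $q$ by
Fact~\ref{fact:amal}.
\end{proof}

\begin{lemma}\label{lem:real}
Let $Z\subseteq Y$ be small rooted sets, $W$ a small set, $p\in\bP_Y$, and
$\sigma$ an embedding with domain $Z$, all in $V$. If
$\sigma(p\res Z)\in G$, then there is an embedding $\pi\supseteq\sigma$ in
$V$ with domain $Y$ such that $\pi p\in G$ and
$\pi[Y\setminus Z]\cap W=\emptyset$.
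\end{lemma}

\begin{proof}
Given $q\le\sigma(p\res Z)$, choose $\pi\supseteq\sigma$ so that
$\pi[Y\setminus Z]$ avoids $W\cup\dom q$. By Fact~\ref{fact:amal}, $\pi p$
is compatible with $q$. The claim follows by density.
\end{proof}

\section{Basic facts on equivalence relations and reduced products}
\label{sec:basic}

In this section $\kappa^{<\kappa}=\kappa>\aleph_0$. We identify
${}^\kappa2$ with $\Pw(\kappa)$.

\begin{definition}
An equivalence relation $E$ on ${}^\kappa2$ is $\Sigma^1_1$ if there are a
first order sentence $\phi$ and a set $R\subseteq H(\kappa)$ such that
$f\mathrel Eg$ holds exactly when
$\langle H(\kappa),\in,R,f,g,h\rangle\models\phi$ for some
$h\in{}^\kappa2$. Let $\No(E)$ be the number of classes of $E$, and put
\begin{align*}
 \Sp&=\{\No(E):E\text{ is a $\Sigma^1_1$-equivalence relation on }
 {}^\kappa2\},\\
 \Sp^*&=\{\No(E):E\in L(\Pw(\kappa))\text{ is an equivalence relation on }
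 {}^\kappa2\}.
\end{align*}
In both cases $\No(E)$ is computed in the full universe.
\end{definition}

Every relation second order definable over $H(\kappa)$ with parameters
belongs to $L(\Pw(\kappa))$. In particular $\Sp\subseteq\Sp^*$.

Filters are allowed to be improper, in which case the reduced product has
one element. For $B\subseteq\theta$ write $D\res B=\{A\cap B:A\in D\}$. A
reduced product modulo $D$ is the Cartesian product of its parts modulo
$D\res B$ and $D\res(\theta\setminus B)$.

\begin{definition}
A set $\Omega$ of nonzero cardinals is \emph{closed} if
\begin{enumerate}
\item[(U)] the union of any nonempty family of at most $\kappa$ members of
 $\Omega$ is in $\Omega$;
\item[(R)] $|\prod_{i<\theta}\chi_i/D|\in\Omega$ whenever $\theta<\kappa$,
 each $\chi_i$ is in $\Omega$, and $D$ is a filter on $\theta$.
\end{enumerate}
\end{definition}

The filter $\{\theta\}$ in (R) gives the ordinary product.

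\begin{lemma}\label{lem:nec}
$\Sp$ is closed, contains all nonzero cardinals $\le\kappa^+$, and has
largest element $2^\kappa$. If a tree of size $\kappa$ has exactly $\chi$
branches of length $\kappa$, and $\chi$ is infinite, then $\chi\in\Sp$.
\end{lemma}

\begin{proof}
Everything except (R) is in \cite[Lemmas 3.2 and 3.4]{SV1}. Let $E_i$ be
defined by $\phi_i$ and $R_i$ and have $\chi_i$ classes, for
$i<\theta$. View each $f\in{}^\kappa2$ as a sequence
$\langle f_i:i<\theta\rangle$ of members of ${}^\kappa2$, and put
$f\mathrel Eg$ if $\{i:f_i\mathrel{E_i}g_i\}\in D$. Then
$\No(E)=|\prod_i\chi_i/D|$.

To see that $E$ is $\Sigma^1_1$, note that $D\subseteq H(\kappa)$. Let the
parameter code $D$, the sequence $\langle\phi_i,R_i:i<\theta\rangle$ and a
bijection between $\kappa$ and $H(\kappa)$. A witness codes a set
$B\subseteq\theta$ and, for each $i\in B$, a function $h_i$ and the
satisfaction relation of $\langle H(\kappa),\in,R_i,f_i,g_i,h_i\rangle$.
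One first order sentence says that $B\in D$, that these relations obey
Tarski's clauses, and that they make the $\phi_i$ true.
\end{proof}

Recall that an ultrafilter $U$ on an infinite cardinal $\theta$ is
\emph{regular} if there are finite sets $w_i\subseteq\theta$ such that
$\{i:\alpha\in w_i\}\in U$ for all $\alpha<\theta$. Every nonprincipal
ultrafilter on $\omega$ is regular. The coding argument in (b) below is
classical; see \cite{FMS,K}.

\begin{lemma}\label{lem:red}
Let $D$ be a proper filter on a cardinal $\theta$, let $\chi_i$
$(i<\theta)$ be infinite cardinals, and put $\chi=|\prod_i\chi_i/D|$.
\begin{enumerate}
\item[(a)] If $B\in D$ is chosen so that $\mu=\sup_{i\in B}\chi_i$ is
 least, then $\mu\le\chi\le|\prod_{i\in B}\chi_i|\le\mu^\theta$.
\item[(b)] If every uniform ultrafilter on an infinite cardinal
 $\le\theta$ is regular, then $\chi=\mu^\gamma$ for some cardinal
 $\gamma\le\theta$ and some union $\mu$ of cardinals $\chi_i$.
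\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\beta<\mu$ the set $\{i:\chi_i>\beta\}$ meets every member of $D$.
So the functions with value $\beta$ on this set and $0$ elsewhere, for
$\beta<\mu$, are pairwise inequivalent. The upper bounds are clear.

(b) We use induction on $\theta$. The finite case is trivial. If $D$ has a
member of size $<\theta$, restrict to it. Otherwise $D$ and the complements
of the sets of size $<\theta$ generate a proper filter $D'$. Choose
$B\in D'$ with $\mu=\sup_{i\in B}\chi_i$ least. We may assume that
$B=B_0\setminus A$, where $B_0\in D$ and $|A|<\theta$. Extend $D'$ to an
ultrafilter $U$ containing $\{i:\chi_i>\beta\}$ for all $\beta<\mu$, and
let $N=\prod_i\chi_i/U$. Then $|N|\ge\mu$, as in (a).

The ultrafilter $U$ is uniform, and hence regular, with witnesses $w_i$
say. Given representatives $g_\alpha$ $(\alpha<\theta)$ of members of $N$,
let $g(i)<\chi_i$ code the finite sequence
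$\langle g_\alpha(i):\alpha\in w_i\rangle$. This defines an injection of
${}^\theta N$ into $N$, so $|N|\ge\mu^\theta$. The part of
$\prod_i\chi_i/D$ on $\theta\setminus A$ maps onto $N$, and its size is at
most $|\prod_{i\in B}\chi_i|\le\mu^\theta$. So $\chi$ is the maximum of
$\mu^\theta$ and the size of the part on $A$. The latter is $1$ or is
covered by the induction hypothesis.
\end{proof}

\section{Possible numbers of equivalence classes}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\kappa,\iota,\lambda$ and $\bP$ be as in Section~\ref{sec:forcing},
and let $\nu=2^{<\iota}$, computed in $V$. Suppose that
$S=\{\mu_\xi:\xi<\lambda\}$ contains $\lambda$ and all cardinals in
$[\iota,\nu]$. Let $G\subseteq\bP$ be generic. In $V[G]$, let $\Omega$ be
the least closed set containing $S$ and all nonzero cardinals $\le\kappa$.
Then in $V[G]$
\[
 \Omega\subseteq\Sp\subseteq\Sp^*,
\]
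and every $\chi\in\Sp^*\setminus\Omega$ is a limit of members of $\Omega$
with $\kappa<\cf\chi\le\nu$. Moreover, $\Omega=\Sp=\Sp^*$ in each of the
following cases:
\begin{enumerate}
\item[(i)] $\iota$ is inaccessible in $V$;
\item[(ii)] $\kappa$ is inaccessible;
\item[(iii)] in $V[G]$, every uniform ultrafilter on an infinite cardinal
 below $\kappa$ is regular (as is the case if $\kappa=\aleph_1$);
\item[(iv)] whenever $\mu$ is a union of fewer than $\kappa$ members of
 $S$, there are at most $\kappa$ cardinals between $\mu$ and
 $\mu^{<\kappa}$.
\end{enumerate}
\end{theorem}

Note that $\nu=2^\kappa$ if $\iota=\kappa^+$, and $\nu=\iota$ if $\iota$ is
inaccessible. Call a forcing extension \emph{faithful} if it has the same
cardinals and no new sequences of ordinals of length $<\kappa$.

\begin{theorem}\label{thm:char}
Let $\kappa^{<\kappa}=\kappa>\aleph_0$, and let $\Omega$ be a set of
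nonzero cardinals containing all nonzero cardinals $\le2^\kappa$. Assume
that $\kappa$ is inaccessible, or that $\kappa=\aleph_1$, or that
$\chi^\theta\le\chi^+$ for all $\chi>\kappa$ in $\Omega$ and
$\theta<\kappa$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $\Omega$ is closed and has a largest element $\lambda$, which
 satisfies $\lambda^\kappa=\lambda$;
\item[(b)] $\Sp=\Omega$ in some faithful extension;
\item[(c)] $\Sp=\Sp^*=\Omega$ in an extension by a ${<}\kappa$-closed
 $\kappa^+$-c.c.\ forcing.
\end{enumerate}
Under the second or the third assumption, it is enough in (a) to require
closure under unions of $\le\kappa$ and products of $<\kappa$ members.
\end{theorem}

The proofs occupy the rest of this section.

\subsection{Supports of classes}

Every element of $L(\Pw(\kappa))$ is definable there from ordinals and one
subset of $\kappa$. So fix a formula, ordinals, a small rooted set $Y_0$
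and a $Y_0$-name $\dot R$. Let $\dot E$ name the relation on $\Pw(\kappa)$
which the formula defines in $L(\Pw(\kappa))$ from these parameters, if
this is an equivalence relation, and equality otherwise. We write $E$ for
its value in a generic extension $V[G]$.

From now on $Y$ and $Z$ are small rooted sets containing $Y_0$, and all
embeddings are the identity on $Y_0$. They therefore fix $\dot R$, and
Lemma~\ref{lem:inv} applies to statements $\tau\dE\tau'$ and their
negations. Embeddings belong to $V$ unless we say otherwise.

\begin{definition}
Let $\tau$ be a $Y$-name, $p\in\bP_Y$ and $Z\subseteq Y$. We say that $Z$
\emph{supports} $(p,\tau)$ if, for all embeddings $\pi,\pi'$ with domain
$Y$ that agree on $Z$, every common extension of $\pi p$ and $\pi'p$ forces
$\pi\tau\dE\pi'\tau$. The set $Z$ is \emph{short} if $Z\setminus Y_0$
consists of fewer than $\kappa$ labels.

A pair $(\pi,\pi')$ of embeddings with domain $Y$ is \emph{free over} $Z$
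if $\pi$ and $\pi'$ agree on $Z$ and $\pi[Y]\cap\pi'[Y]=\pi[Z]$.
\end{definition}

A support of $(p,\tau)$ also supports $(p',\tau)$ for $p'\le p$. If
$(\pi,\pi')$ and $(\rho,\rho')$ are both free over $Z$, then
$\rho\pi^{-1}\cup\rho'\pi'^{-1}$ is an embedding. The next lemma shows that
one free pair is enough to recognize a support.

\begin{lemma}\label{lem:free}
Suppose that $(\pi,\pi')$ is free over $Z$ and
$q\Vdash\pi\tau\dE\pi'\tau$. Then $Z$ supports $(p,\tau)$, where
$p=\pi^{-1}(q\res\pi[Y])$.
\end{lemma}

\begin{proof}
Let $p'=\pi'^{-1}(q\res\pi'[Y])$, so that $p\res Z=p'\res Z$. By
Lemma~\ref{lem:inv}(b), the condition $\pi p\cup\pi'p'$ forces
$\pi\tau\dE\pi'\tau$. By Lemma~\ref{lem:inv}(a),
\begin{equation}\label{eq:free}
 \rho p\cup\rho'p'\Vdash\rho\tau\dE\rho'\tau
 \quad\text{whenever $(\rho,\rho')$ is free over $Z$.}
\end{equation}
Now let $\rho_1,\rho_2$ agree on $Z$, and let $s\le\rho_1p,\rho_2p$. Choose
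$\rho'$ which agrees with them on $Z$ and moves $Y\setminus Z$ off
$\rho_1[Y]\cup\rho_2[Y]\cup\dom s$. By Fact~\ref{fact:amal}, $s$ and
$\rho'p'$ have a common extension. By \eqref{eq:free} it forces both
$\rho_1\tau$ and $\rho_2\tau$ to be equivalent to $\rho'\tau$. So the
conditions forcing $\rho_1\tau\dE\rho_2\tau$ are dense below every such
$s$.
\end{proof}

\subsection{Case 1: There is no short support}

\begin{lemma}\label{lem:short}
Let $\tau$ be a $Y$-name and $p\in\bP_Y$. Suppose that $(p',\tau)$ has no
short support for any $p'\le p$ in $\bP_Y$. Then
$p\Vdash\No(\dot E)=\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, if $(\pi,\pi')$ is free over a short set, then
\begin{equation}\label{eq:ineq}
 \pi p\cup\pi'p\Vdash\neg(\pi\tau\dE\pi'\tau).
\end{equation}
Divide the roots into two sets, each containing $\lambda$ roots of every
colour, with the roots of $Y$ in the second. Let $I_0$ and $I_1$ be these
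sets together with all their labels. Then
$\bP\cong\bP_{I_0}\times\bP_{I_1}$. Let $G$ be generic with $p\in G$, and
work in $V_0=V[G\cap\bP_{I_0}]$. By Lemma~\ref{lem:basic}, $V_0$ satisfies
$\kappa^{<\kappa}=\kappa$, $\kappa^+=\iota$ and $2^\kappa=\lambda$, and it
has no new sequences of length $<\kappa$. So in $V_0$ the forcing
$\bP_{I_1}$ is again of the kind described in Section~\ref{sec:forcing},
and Lemma~\ref{lem:inv} holds for it, with embeddings from $V_0$.

Let $L$ be the set of labels in $Y\setminus Y_0$ whose roots lie in $Y_0$.
Put $A_0=L\cap\dom p$ and $K=Y\setminus(Y_0\cup L)$. In $V_0$, enumerate
$L\setminus A_0$ without repetition as $\langle l_i:i<\varepsilon\rangle$,
where $\varepsilon\le\kappa$. For $i<\varepsilon$ and $s\in{}^i2$ choose
pairwise distinct labels $l(i,s)\notin Y$, such that $l(i,s)$ has the same
root as $l_i$. For $u\in({}^\kappa2)^{V_0}$ define an embedding $\pi_u$ of
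$Y$ into $I_1$ as follows:
\begin{itemize}
\item $\pi_u$ is the identity on $Y_0\cup A_0$;
\item $\pi_u(l_i)=l(i,u\res i)$ for $i<\varepsilon$;
\item the sets $\pi_u[K]$ are disjoint from each other and from $Y$.
\end{itemize}

If $u\ne v$, then $(\pi_u,\pi_v)$ is free over
\[
 Z=Y_0\cup A_0\cup\{l_i:u\res i=v\res i\}.
\]
This set is short, and so it belongs to $V$. Take in $V$ a pair
$(\pi,\pi')$ which is free over $Z$ and has ranges in $I_1$. By the product
lemma, \eqref{eq:ineq} also holds for $\bP_{I_1}$ over $V_0$. Apply
Lemma~\ref{lem:inv}(a) in $V_0$ to $\pi_u\pi^{-1}\cup\pi_v\pi'^{-1}$. It
shows that $(\pi_u\tau)^G$ and $(\pi_v\tau)^G$ are inequivalent whenever
$\pi_up$ and $\pi_vp$ are in $G$.

Finally, $\pi_up$ is the union of $p\res(Y_0\cup A_0)$, which is in $G$,
and a condition on $\pi_u[K]$. In $V_0$, divide ${}^\kappa2$ into $\lambda$
blocks of size $\kappa$. Given a block, the domain of any condition misses
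$\pi_u[K]$ for some $u$ in that block. So by density each block contains
some $u$ with $\pi_up\in G$. Hence $\No(E)\ge\lambda=2^\kappa$ in $V[G]$.
\end{proof}

\subsection{Case 2: There is a short support}

\begin{definition}
A \emph{pattern} is a tuple
$\pt=(Y,\tau,p,\langle a_i:i<\theta\rangle)$ in $V$ such that
\begin{itemize}
\item $\tau$ is a $Y$-name, $p\in\bP_Y$, and $\theta<\kappa$ is a cardinal;
\item the $a_i$ are distinct labels in $\dom p\setminus Y_0$, with roots
 $\xi_i\in Y_0$;
\item $p(a_i)\ne p(a_j)$ whenever $i\ne j$ and $\xi_i=\xi_j$;
\item $Z=Y_0\cup\{a_i:i<\theta\}$ supports $(p,\tau)$.
\end{itemize}
\end{definition}

Fix a pattern $\pt$. For $B\subseteq\theta$ put
$Z_B=Y_0\cup\{a_i:i\in B\}$. In this subsection $r$, with or without
indices, denotes a condition in $\bP_Z$ below $p\res Z$.

In $V[G]$, a \emph{placement} is an embedding $\sigma$ with domain $Z$ such
that $\sigma(p\res Z)\in G$. It is determined by the sequence
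$\langle\sigma(a_i):i<\theta\rangle$, and every sequence of $\theta$ labels
in $V[G]$ lies in $V$. For placements $\sigma,\sigma'$ let
\[
 \Ag(\sigma,\sigma')=\{i<\theta:\sigma(a_i)=\sigma'(a_i)\}.
\]
Since $p(a_i)\subseteq b_{\sigma(a_i)}$ and
$p(a_j)\subseteq b_{\sigma'(a_j)}$, the third clause of the definition
gives
\begin{equation}\label{eq:neat}
 \sigma(a_i)=\sigma'(a_j)\ \Longrightarrow\ i=j.
\end{equation}
By Lemma~\ref{lem:real}, a placement $\sigma$ extends to an embedding $\pi$
on $Y$ with $\pi p\in G$. Let $F(\sigma)$ be the $E$-class of
$(\pi\tau)^G$. This does not depend on $\pi$, because $Z$ supports
$(p,\tau)$.

\begin{definition}
In $V$, let $D_r$ be the set of all $B\subseteq\theta$ for which the
following is forced by $\bP$: if $\sigma,\sigma'$ are placements with
$\sigma r,\sigma'r\in\dot G$ and $B\subseteq\Ag(\sigma,\sigma')$, then
$F(\sigma)=F(\sigma')$. Let $\dot D$ be the $\bP_Z$-name for the union of
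the sets $D_r$ with $r$ in the generic filter. For a placement $\sigma$,
let $D_\sigma$ be the value of $\dot D$ under the $\bP_Z$-generic filter
$H_\sigma=\{q\in\bP_Z:\sigma q\in G\}$.
\end{definition}

\begin{lemma}\label{lem:filter}
\begin{enumerate}
\item[(a)] Each $D_r$ is a filter on $\theta$, and $D_r\subseteq D_{r'}$
 for $r'\le r$. Hence each $D_\sigma$ is a filter.
\item[(b)] If $F(\sigma)=F(\sigma')$, then
 $\Ag(\sigma,\sigma')\in D_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only closure under intersections needs an argument. Let $B,B'\in D_r$.
In any generic extension, suppose that $\sigma r,\sigma'r\in G$ and
$B\cap B'\subseteq\Ag(\sigma,\sigma')$. Put $\sigma''(a_i)=\sigma(a_i)$ for
$i\in B$, and $\sigma''(a_i)=\sigma'(a_i)$ for $i\notin B$. By
\eqref{eq:neat} this defines an embedding, and $\sigma''r\in G$. Now
$B\subseteq\Ag(\sigma,\sigma'')$ and $B'\subseteq\Ag(\sigma'',\sigma')$, so
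$F(\sigma)=F(\sigma'')=F(\sigma')$.

(b) Let $B=\Ag(\sigma,\sigma')$. By Lemma~\ref{lem:real}, choose
$\pi\supseteq\sigma$ with $\pi p\in G$ such that $\pi[Y\setminus Z]$ avoids
$\sigma'[Z]$. Then choose $\pi'\supseteq\sigma'$ with $\pi'p\in G$ such
that $\pi'[Y\setminus Z]$ avoids $\pi[Y]$. By \eqref{eq:neat}, the pair
$(\pi,\pi')$ is free over $Z_B$. Some $q\le\pi p$ in $G$ forces
$\pi\tau\dE\pi'\tau$. By Lemma~\ref{lem:free}, $Z_B$ supports $(p',\tau)$,
where $p'=\pi^{-1}(q\res\pi[Y])\le p$.

The condition $r=p'\res Z$ is in $H_\sigma$, so it suffices to show that
$B\in D_r$. Let $G'$ be any generic filter, and let $\rho,\rho'$ be
placements for $G'$ with $\rho r,\rho'r\in G'$ and
$B\subseteq\Ag(\rho,\rho')$. By Lemma~\ref{lem:real} they extend to
embeddings on $Y$ that send $p'$ into $G'$. These extensions agree on
$Z_B$, so $F(\rho)=F(\rho')$.
\end{proof}

Say that $r^*$ \emph{has value} $\chi$ if
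\[
 r^*\Vdash_{\bP_Z}\Bigl|\prod_{i<\theta}\mu_{\xi_i}/\dot D\Bigr|=\check\chi .
\]
Such conditions are dense below $p\res Z$. By Lemma~\ref{lem:red}(a), a
value is $1$ or a cardinal $\ge\iota$. So it remains a cardinal in $V[G]$,
and in $V[G]$ we have
\begin{equation}\label{eq:value}
 \Bigl|\prod_{i<\theta}\mu_{\xi_i}/D_\sigma\Bigr|=\chi
 \quad\text{whenever }\sigma r^*\in G.
\end{equation}
Put $C(\pt,r^*)=\{F(\sigma):\sigma r^*\in G\}$.

\begin{lemma}\label{lem:count}
Suppose that $r^*$ has value $\chi$ and that $C=C(\pt,r^*)$ is nonempty.
Then in $V[G]$, $|C|\le\kappa$ if $\chi=1$, and $|C|=\chi$ otherwise.
\end{lemma}

\begin{proof}
It suffices to show, for every regular $\eta\ge\iota$, that $\eta\le\chi$
if and only if $\eta\le|C|$.

Suppose first that $\eta\le\chi$. Fix $\sigma$ with $\sigma r^*\in G$. In
$V[H_\sigma]$ there is a list of $\eta$ members of $\prod_i\mu_{\xi_i}$
which are pairwise inequivalent modulo $D_\sigma$. Take a name for the list
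and a condition in $H_\sigma$ below $r^*$ forcing this. Each entry is
decided by a stronger condition in $H_\sigma$, and $|\bP_Z|<\eta$. So there
are $r\le r^*$ in $H_\sigma$ and a family
$\mathcal F\subseteq\prod_i\mu_{\xi_i}$ of size $\eta$ such that
\begin{equation}\label{eq:sep}
 r\Vdash_{\bP_Z}\{i:g(i)=h(i)\}\notin\dot D
 \quad\text{for all distinct }g,h\in\mathcal F.
\end{equation}

Let $X_i$ be the set of labels $a\notin Y_0$ of $\xi_i$ with
$r(a_i)\subseteq b_a$. These sets are pairwise disjoint. Since
$r\res Y_0\in G$, a density argument shows that $X_i$ meets every set in
$V$ consisting of $\kappa$ labels of $\xi_i$ outside $Y_0$. So there are
injections $e_i:\mu_{\xi_i}\to X_i$ in $V[G]$. For $g\in\mathcal F$ define
$\sigma_g(a_i)=e_i(g(i))$. Then $\sigma_g$ is a placement with
$\sigma_gr\in G$. By \eqref{eq:sep},
$\Ag(\sigma_g,\sigma_h)\notin D_{\sigma_g}$ for $g\ne h$. By
Lemma~\ref{lem:filter}(b) the classes $F(\sigma_g)$ are distinct, and so
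$\eta\le|C|$.

Suppose conversely that $\eta\le|C|$. In $V[G]$ take placements
$\sigma_\alpha$ $(\alpha<\eta)$ with $\sigma_\alpha r^*\in G$ and with
distinct values of $F$. Fix a name $\langle\dot\sigma_\alpha\rangle$ for
this list and $q^*\in G$ forcing these properties. Choose $q_\alpha\in G$
below $q^*$ and $\sigma_\alpha r^*$ such that
$q_\alpha\Vdash\dot\sigma_\alpha=\check\sigma_\alpha$. Since
$|\bP_Z|<\eta$, there are a set $J\subseteq\eta$ of size $\eta$ and a
condition $r\le r^*$ such that
\[
 q_\alpha\res\sigma_\alpha[Z]=\sigma_\alpha r
 \quad\text{for all }\alpha\in J.
\]
We claim that
\begin{equation}\label{eq:claim}
 \Ag(\sigma_\alpha,\sigma_\beta)\notin D_{r'}
 \quad\text{for all distinct $\alpha,\beta\in J$ and all }r'\le r.
\end{equation}

Let $W=\sigma_\alpha[Z]\cup\sigma_\beta[Z]$. Let $q$ be the condition in
$G$ with domain $\dom q_\alpha\cup\dom q_\beta$ whose height at each root
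is the largest height that $q_\alpha$ or $q_\beta$ has there. Then
$q\le q_\alpha,q_\beta$. All roots in $W$ belong to $Y_0$, and on $Y_0$
both $q_\alpha$ and $q_\beta$ coincide with $r$. Hence
$q\res W=\sigma_\alpha r\cup\sigma_\beta r$. By \eqref{eq:neat},
$s=\sigma_\alpha r'\cup\sigma_\beta r'$ is a condition in $\bP_W$, and
$s\le q\res W$. By Fact~\ref{fact:amal}, $s$ and $q$ have a common
extension. It forces $F(\sigma_\alpha)\ne F(\sigma_\beta)$, because it
extends $q_\alpha$ and $q_\beta$. It also forces $\sigma_\alpha r'$ and
$\sigma_\beta r'$ into the generic filter. So \eqref{eq:claim} follows from
the definition of $D_{r'}$.

Now let $\sigma$ be any $\sigma_\gamma$ with $\gamma\in J$. Since
$r\in H_\sigma$, the filter $D_\sigma$ is a union of filters $D_{r'}$ with
$r'\le r$. By \eqref{eq:claim}, the sequences
$\langle\sigma_\alpha(a_i):i<\theta\rangle$, for $\alpha\in J$, are
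pairwise inequivalent modulo $D_\sigma$. Their $i$th entries are among the
$\mu_{\xi_i}$ labels of $\xi_i$. By \eqref{eq:value}, $\eta\le\chi$.
\end{proof}

\subsection{Summing over the patterns}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:basic} and \ref{lem:nec} give
$\Omega\subseteq\Sp\subseteq\Sp^*$. Let $E\in L(\Pw(\kappa))^{V[G]}$ be an
equivalence relation on $\Pw(\kappa)$, with a name $\dot E$ as above. The
set $\Omega$ contains $\lambda$ and all nonzero cardinals of $V[G]$ up to
$\nu$. So we may assume that $\nu<\No(E)<\lambda$.

Let $x=\tau^G$, where $\tau$ is a $Y$-name. By Lemma~\ref{lem:short} and
genericity, there is $p\in G\cap\bP_Y$ such that $(p,\tau)$ has a short
support $Z$. Strengthening $p$ inside $G$, we may assume that the labels in
$Z\setminus Y_0$ belong to $\dom p$, and that $p$ takes distinct values on
those with the same root. This gives a pattern $\pt$ for which the identity
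is a placement, and $F$ sends the identity to the class of $x$. Some
$r\in G\cap\bP_Z$ below $p\res Z$ has a value. Thus every class lies in a
set $C(\pt,r)$ where $r$ has a value.

An embedding with domain $Y$ carries $(\pt,r)$ to a pair with the same set
$C(\pt,r)$ and the same value. Fix a rooted set $I^*\supseteq Y_0$ of size
$\iota$ which contains $\iota$ roots of each colour and $\iota$ labels of
each of its roots. Every $Y$ embeds into $I^*$, and there are at most
$\iota^{<\iota}=\nu$ pairs $(\pt,r)$ with $Y\subseteq I^*$. Let $X$ be the
set of values of those pairs for which $C(\pt,r)\ne\emptyset$. By
Lemma~\ref{lem:count},
\[
 \sup X\le\No(E)\le\nu\cdot\sup X,
\]
and so $\No(E)=\sup X$. We have $|X|\le\nu$, and $X\subseteq\Omega$ by
\eqref{eq:value}. Since $\Omega$ satisfies (U), either $\No(E)\in\Omega$,
or $\No(E)$ is a limit of members of $\Omega$ with cofinality in
$(\kappa,\nu]$. It remains to show that $|X|\le\kappa$ in $V[G]$ in each of
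the cases (i)--(iv).

(i) Let $Y_1$ consist of $Y_0$ and $\kappa$ further labels of each root in
$Y_0$. Every pattern can be moved by an embedding so that $Z\subseteq Y_1$.
The value of $(\pt,r)$ is determined by the sequence
$\langle a_i:i<\theta\rangle$, the condition $r$, and the function
$r'\mapsto D_{r'}$. These objects lie in $V$. As $\iota$ is inaccessible,
there are fewer than $\iota$ possibilities for them with $Z\subseteq Y_1$.
So $X$ is contained in a small set of $V$, which has size $\le\kappa$ in
$V[G]$.

(ii)--(iv) In $V[G]$ we have $|Y_0|\le\kappa=\kappa^{<\kappa}$, so at most
$\kappa$ sequences $\langle\xi_i:i<\theta\rangle$ occur in patterns. It
suffices to see that each of them gives at most $\kappa$ cardinals
$|\prod_i\mu_{\xi_i}/D|$ as $D$ varies. In case (ii) there are fewer than
$\kappa$ filters on $\theta$. In cases (iii) and (iv) use parts (b) and (a)
of Lemma~\ref{lem:red}, respectively, together with $2^\theta\le\kappa$.
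\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly (c) implies (b). Assume (b). A faithful extension satisfies
$\kappa^{<\kappa}=\kappa$, and unions and reduced products from $V$ keep
their cardinalities in it. So $\Omega$ is closed in $V$ by
Lemma~\ref{lem:nec}. Its largest element $\lambda$ is the $2^\kappa$ of the
extension, whence $\lambda^\kappa=\lambda$ in $V$.

Assume (a), or its weaker form under the second or third assumption. Apply
Theorem~\ref{thm:main} with $\iota=\kappa^+$ and
$S=\{\chi\in\Omega:\chi>\kappa\}$. One of the cases (ii)--(iv) holds, so it
suffices to show that $\Omega$ is still closed in $V[G]$. Property (U)
persists because cofinalities are preserved. For (R), note that the factors
$\le\kappa$ contribute at most $\kappa$ to a reduced product. So we may
assume that all factors exceed $\kappa$ and that the filter is proper. The
sequence of factors lies in $V$. If $\kappa$ is inaccessible, then so does
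the filter. If $\kappa=\aleph_1$, then by Lemma~\ref{lem:red}(b) the
cardinality is a countable power of a union of factors. Under the third
assumption, Lemma~\ref{lem:red}(a) shows that it is either the union or the
product of some of the factors. In each case it belongs to $\Omega$.
\end{proof}

\section{Unions and products are not enough}\label{sec:counter}

The following computation goes back to the proof of Silver's theorem
\cite{Si}.

\begin{lemma}\label{lem:silver}
Let $U$ be a normal measure on $\theta$, and let $\mu>\theta$ be a strong
limit cardinal of cofinality $\theta$. If $\langle\mu_i:i<\theta\rangle$ is
a continuous increasing sequence of infinite cardinals with limit $\mu$,
then $|\prod_i\mu_i^+/U|=\mu^+$.
\end{lemma}

\begin{proof}
By normality, every $g\in\prod_i\mu_i$ is bounded by some fixed $\mu_j$ on
a set in $U$. Hence $|\prod_i\mu_i/U|\le\sum_j\mu_j^\theta=\mu$. So every
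proper initial segment of the linear order $\prod_i\mu_i^+/U$ has size
$\le\mu$, and the whole order has size $\le\mu^+$. On the other hand, given
$g_\alpha\in\prod_i\mu_i^+$ for $\alpha<\mu$, the function
$i\mapsto\sup_{\alpha<\mu_i}(g_\alpha(i)+1)$ is in the product and exceeds
every $g_\alpha$ modulo $U$.
\end{proof}

\begin{theorem}\label{thm:counter}
Suppose that $\kappa^{<\kappa}=\kappa$, that $\theta<\kappa$ is measurable,
and that $\mu>\kappa$ is a strong limit cardinal of cofinality $\theta$
with $\lambda=2^\mu>\mu^+$. Let $\Omega$ be the set of all nonzero
cardinals $\le\lambda$ other than $\mu^+$. Then $\lambda^\kappa=\lambda$,
and $\Omega$ is closed under unions and products of $\le\kappa$ members.
But $\Sp\ne\Omega$ in every faithful extension.

If a supercompact cardinal is consistent, then so are these assumptions,
with $\kappa$ inaccessible and $2^\kappa=\kappa^+$.
\end{theorem}

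\begin{proof}
Closure under unions is clear. For products it suffices to show that a
product of $\le\kappa$ nonzero cardinals $\le\mu$ cannot be $\mu^+$. The
factors equal to $\mu$ contribute at most $\mu$ if there are fewer than
$\theta$ of them, and $\mu^\theta=2^\mu$ otherwise. The factors below $\mu$
contribute less than $\mu$ if they are bounded in $\mu$, and
$\mu^\theta=2^\mu$ otherwise. So the product is $\le\mu$ or equals $2^\mu$.

By Lemma~\ref{lem:silver}, $\mu^+$ is the cardinality of a reduced product
of $\theta$ members of $\Omega$. This remains true in every faithful
extension. So $\Omega$ is not closed there, and Lemma~\ref{lem:nec} shows
that $\Sp\ne\Omega$.

For the consistency statement, let $\mu$ be supercompact and let
$\theta<\kappa<\mu$ be measurable. Force $2^\kappa=\kappa^+$ by adding a
Cohen subset of $\kappa^+$. By Laver's theorem \cite{L}, we can then force
$2^\mu\ge\mu^{++}$, keeping $\mu$ supercompact and adding no subsets of
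$\kappa^+$. Now $\mu$ carries a Mitchell increasing sequence of $\theta$
normal measures. Magidor's forcing \cite{M78} for such a sequence preserves
cardinals and makes $\mu$ a strong limit cardinal of cofinality $\theta$.
Below a suitable condition it adds no subsets of $\kappa^+$. So $\theta$
remains measurable, $\kappa$ remains inaccessible, and $2^\kappa=\kappa^+$.
\end{proof}

In particular, the SCH assumption cannot simply be deleted from
\cite[Theorem 1]{SV1}.

\section{Remarks}\label{sec:remarks}

For $\kappa=\aleph_1$, on the other hand, Theorem~\ref{thm:char} shows that
it can be deleted, and new spectra appear. In Magidor's model \cite{M77},
GCH holds below $\aleph_\omega$ and
$2^{\aleph_\omega}=\aleph_{\omega+2}$. There the nonzero cardinals
$\le\aleph_{\omega+2}$ other than $\aleph_{\omega+1}$ form a set closed
under unions and products, by the computation in
Theorem~\ref{thm:counter}. So this set is the spectrum of $\aleph_1$ in a
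faithful extension. Under SCH this is impossible, since a spectrum
containing $\aleph_\omega$ contains $\aleph_\omega^{\aleph_0}$.

For a model $M$ of size $\kappa$, let $\No(M)$ be the number of isomorphism
types of models of size $\kappa$ which are $L_{\infty\kappa}$-equivalent to
$M$. The main theorem of \cite{SV3} says that, for weakly compact $\kappa$,
the values of $\No(M)$ are exactly the members of $\Sp$. The description of
the possible sets of values given there assumes SCH. We can now do without
it.

\begin{conclusion}
Suppose that $\kappa$ is weakly compact and remains so after a Cohen subset
of $\kappa$ is added. Let $\Omega$ be a set of nonzero cardinals containing
all nonzero cardinals $\le2^\kappa$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Omega$ is closed and has a largest element $\lambda$, which
 satisfies $\lambda^\kappa=\lambda$;
\item[(b)] in some faithful extension, $\kappa$ is weakly compact and
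 $\Omega=\{\No(M):|M|=\kappa\}$.
\end{enumerate}
\end{conclusion}

\begin{proof}
By Theorem~\ref{thm:char} and \cite{SV3}, we only have to check that $\bP$,
with $\iota=\kappa^+$, preserves weak compactness. The argument is that of
\cite[Section 5]{SV1}. A $\kappa$-tree on $\kappa$ in $V[G]$ lies in
$V[G\cap\bP_Y]$ for some rooted $Y$ of size $\kappa$. The forcing $\bP_Y$
is atomless, ${<}\kappa$-closed and of size $\kappa$, so it is equivalent
to adding a Cohen subset of $\kappa$. Hence the tree has a cofinal branch.
\end{proof}

One case is not settled completely. Suppose that $\kappa>\aleph_1$ is not
inaccessible and that no cardinal is collapsed. If both (iii) and (iv) of
Theorem~\ref{thm:main} fail, then we have not excluded additional limit
points of cofinality $>\kappa$ from the spectrum. The only obstacle in the
proof is that the set $X$ of values might have more than $\kappa$ elements.
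A positive answer in ZFC to the following question would remove it, and
would make the case distinction in Theorem~\ref{thm:main} unnecessary. For
the connection between reduced products and pcf theory, see
\cite[Section 3]{Sh506}.

\begin{question}\label{q}
Let $\theta$ be infinite and let $\langle\chi_i:i<\theta\rangle$ be a
sequence of cardinals. Does $|\prod_{i<\theta}\chi_i/D|$ take at most
$2^\theta$ values as $D$ ranges over the filters on $\theta$?
\end{question}

\end{document}
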